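\documentclass[twocolumn,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bp}{\mathbf{p}_\perp}
\newcommand{\br}{\mathbf{r}_\perp}
\newcommand{\bpi}{\bm{\pi}_\perp}
\newcommand{\bal}{\bm{\alpha}_\perp}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Radiatively corrected electron wave packet in a constant crossed field at arbitrary times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dyson-Schwinger equation with the on-shell one-loop mass operator for an electron wave packet in a constant crossed field, with no restriction on the duration of the motion. For a packet that is Gaussian in the transverse momentum, the wavefunction reduces exactly to a single integral. We evaluate it in elementary functions and prove that the relative error on every null plane is at most of the order of the relative momentum spread, however strongly the packet has been damped. At a fixed laboratory time, the no-emission probability of a general narrow packet is shown to decay with the classical proper time, with an error bounded uniformly in time. The damping exponent thus crosses over from $t$ to $t^{1/3}$. Selective damping raises the light-front momentum of the surviving electron and eventually makes the decay nonexponential even in proper time. The Dirac spin on a null plane is found exactly.
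\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Collisions of electron beams with intense laser pulses probe quantum electrodynamics in a regime where the external field has to be treated exactly~\cite{DiPiazza12,Fedotov23}. For an ultrarelativistic particle, a slowly varying field can be replaced locally by a constant crossed field. The Dirac equation is then solved by the Volkov functions~\cite{Volkov}. Localized electrons are described by their superpositions, which have been studied both at equal times~\cite{SanRoman} and in null-plane variables~\cite{Neville,Karlovets,DiPiazza24,Ramsey}. These wave packets do not include the self-interaction of the electron.

With self-interaction included, the part of the state that contains no real photons obeys the Dyson-Schwinger equation. Ritus found its solutions with definite momentum in a crossed field~\cite{Ritus72,Ritus85}. They have a complex mass, whose imaginary part describes the loss of probability to photon emission. Meuren and Di Piazza~\cite{Meuren}, and Podszus and Di Piazza~\cite{Podszus}, constructed the corresponding modes in a laser pulse as functions of the light-front time. Torgrimsson~\cite{Torgrimsson} averaged resummed probabilities over packets of finite width. That average yields momentum spectra, but not the wavefunction in spacetime.

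The spacetime form of a radiatively corrected packet was obtained by Kostyukov, Nerush, Mironov and Fedotov~\cite{KNMF}. They expanded the phase of a narrow Gaussian packet about its central momentum, which is justified for
\begin{equation}
t\ll t_m=\frac{2m}{F\delta}.
\label{tm}
\end{equation}
Here $m$ is the electron mass, $F$ is the field strength multiplied by the modulus of the charge, $\delta$ is the relative momentum spread, and $\hbar=c=1$. They left the evolution at longer times as an open problem.

Here we solve this problem for the same equation and the same mass operator. The main result is the elementary wavefunction~\eqref{closed} with the error bound~\eqref{main}, which holds at all light-front times. The bound is relative, so it stays informative after the packet has been exponentially damped. The second result is the decay law~\eqref{Nt} at fixed laboratory time, with an error bound that is also uniform in time.

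In Sec.~\ref{sec2} we recall the corrected electron states in light-front form. The packet is evaluated in Sec.~\ref{sec3}, its decay in laboratory time in Sec.~\ref{sec4}, and its spin in Sec.~\ref{sec5}. Section~\ref{sec6} discusses the results and their limits. The estimates are proved in Appendices~\ref{appA}--\ref{appC}. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Electron states with radiative corrections in light-front variables}
\label{sec2}

Let the electric and magnetic fields point along $x$ and $y$, respectively. We put $n^\mu=(1,0,0,1)$ and
\begin{equation}
\vp=t-z,\quad \eta=\frac{t+z}{2},\quad q=p^0-p_z ,\quad \chi=\frac{Fq}{m^3}.
\end{equation}
The kinetic transverse momentum is $\bpi=\bp-F\vp\,\mathbf e_x$.

In the $E_p$-representation the Dyson-Schwinger equation reads $\mathcal D\psi(p)=0$. In terms of the five scalar functions of Refs.~\cite{Ritus72,KNMF},
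\begin{equation}
\mathcal D=ms+v_1\slashed p+m\chi a\hat S
+\frac{m^2}{q}\bigl(\chi^2v_2+2\chi\tau\hat S\bigr)\slashed n .
\label{D}
\end{equation}
The spin operator $\hat S$ has eigenvalues $\sigma=\pm1$ and commutes with $\slashed p$ and $\slashed n$. At $\bp=0$ it equals $\beta\,\bm\Sigma\cdot\mathbf e_S$. We take $\mathbf e_S=-\mathbf e_y$, so that $\sigma=+1$ is the level lowered by the anomalous magnetic moment. As in Refs.~\cite{KNMF,Meuren,Podszus}, the scalar functions are taken at $p^2=m^2$ and therefore depend only on $q$. Below, ``exact'' refers to this equation.

For a given $\sigma$, Eq.~\eqref{D} becomes $\mathcal D=v_1(\slashed p+b\slashed n-M)$, where
\begin{equation}
M=-m\,\frac{s+\sigma\chi a}{v_1},\qquad
b=\frac{m^2(\chi^2v_2+2\sigma\chi\tau)}{qv_1}.
\label{Mb}
\end{equation}
Introduce the projector $\Lambda=(1-\alpha_z)/2$. At $\bp=0$ the equation for the spinor $u$ is
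\begin{equation}
\bigl[(p^0+p_z+2b)\Lambda+q(1-\Lambda)-\beta M\bigr]u=0 .
\end{equation}
Its two projections give $u=(1+\beta M/q)\omega_\sigma$ and
\begin{equation}
p^2=m_\sigma^2\equiv M^2-2qb ,
\end{equation}
which is the dressed mass shell of Ref.~\cite{Ritus72}. The constant unit spinor $\omega_\sigma$ is defined by $\Lambda\omega_\sigma=\omega_\sigma$ and $\beta\,\bm\Sigma\cdot\mathbf e_S\,\omega_\sigma=\sigma\omega_\sigma$.

A transverse momentum is restored by the null rotation $R(\bp)=1+\bal\cdot\bp\Lambda/q$, which preserves $n$, $q$ and the field tensor. These matrices compose additively, and the matrix factor of $E_p$ is $R(\bpi-\bp)$. The modes are therefore
\begin{align}
\psi_{q\bp\sigma}&=\frac1{\sqrt2}\Bigl[1+\frac{\bal\cdot\bpi+\beta M}{q}\Bigr]\omega_\sigma\,
e^{iS-i\theta\vp},
\label{mode}\\
S&=\bp\cdot\br-q\eta-\frac1{2q}\int_0^\vp(\bpi^2+m^2)\,d\vp',
\end{align}
where
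\begin{equation}
\theta(q)=\frac{m_\sigma^2-m^2}{2q},\qquad w(q)=-2\,\Im\theta .
\end{equation}
To first order in the fine-structure constant $\alpha$ these are the states of Ref.~\cite{Meuren}. The index $\sigma$ on $M$, $\theta$ and $w$ is suppressed.

Reference~\cite{KNMF} labels the modes by a real three-momentum, which makes $q$ complex. We label them by real $q>0$ and $\bp$. The phase is then exactly quadratic in $\bp$, and all the damping resides in $e^{-i\theta\vp}$.

For the estimates we use the one-loop expression~\cite{Ritus85,Meuren}
\begin{equation}
\theta=\frac{\alpha F}{2\pi m}\int_0^\infty\! d\zeta
\Bigl[h_1(u)\frac{f'(\lambda)}{\lambda}-\sigma h_2(u)\frac{f(\lambda)}{\sqrt\lambda}\Bigr],
\label{theta}
\end{equation}
where $u=\chi\zeta$, $\lambda=\zeta^{2/3}$, $f=\pi(\mathrm{Gi}+i\mathrm{Ai})$, and
\begin{equation}
h_1=\frac{5+7u+5u^2}{3(1+u)^3},\qquad h_2=\frac{u}{(1+u)^3}.
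\end{equation}
The one-loop $M$ is given in Eq.~\eqref{M1}. Appendix~\ref{appA} shows that, for both spins and all $\chi>0$,
\begin{gather}
w'<0,\qquad q^2w''\ge c\,w\,\frac{\chi^2}{(1+\chi)^2},
\label{convex}\\
c\le \frac{m(1+\chi)^{1/3}}{\alpha F}\,w\le C,
\label{size}\\
|q^j\theta^{(j)}|\le Cw\quad(j=0,1,2,3),
\label{deriv}\\
|M-m|+|qM'|\le C\alpha m(1+\chi)^{1/3}.
\label{Mbound}
\end{gather}
Primes denote derivatives with respect to $q$, and the constants are absolute.

\section{Wave packet dynamics in coordinate space}
\label{sec3}

A wave packet with definite $\sigma$ is
\begin{equation}
\psi(x)=\int_0^\infty\!dq\int\frac{d^2p_\perp}{(2\pi)^{3/2}}\,g(q,\bp)\,\psi_{q\bp\sigma}(x),
\label{packet}
\end{equation}
with $\|g\|^2=\int dq\,d^2p_\perp|g|^2=1$. Other polarizations follow by linearity. By Plancherel's theorem, the probability of reaching the null plane $\vp\ge0$ without emission is
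\begin{align}
P(\vp)&=\int d\eta\,d^2r_\perp\,\psi^\dagger(1-\alpha_z)\psi\nonumber\\
&=\int dq\,d^2p_\perp|g|^2e^{-w\vp}.
\label{P}
\end{align}

Let $\langle\cdot\rangle$ denote the average with the normalized weight $|g|^2e^{-w\vp}/P$. Since $w$ is strictly decreasing,
\begin{equation}
\frac{d\langle q\rangle}{d\vp}=\langle q\rangle\langle w\rangle-\langle qw\rangle>0 .
\label{drift}
\end{equation}
The surviving packet thus always drifts to larger $q$. For this reason an expansion about the initial momentum cannot remain accurate at all times.

Now put $\varrho=(q-q_0)/\sqrt{qq_0}$ and choose
\begin{equation}
g=\frac{\mathcal N}{q^{3/2}}\exp\Bigl(-\frac{\varrho^2}{2\delta^2}-\frac{\ell\,\bp^2}{2q}\Bigr),
\label{g}
\end{equation}
where $\mathcal N^{-2}=(2\pi/\ell q_0)\,e^{2/\delta^2}K_1(2/\delta^2)$ and $K_\nu$ is the Macdonald function. Free packets with such exponential profiles are well known; see, e.g., Ref.~\cite{BB}. For small spreads, Eq.~\eqref{g} reduces to the Gaussian of Ref.~\cite{KNMF} with energy $q_0/2$, longitudinal width $\Delta_z=q_0\delta/2$ and transverse width $\Delta_\perp=(q_0/\ell)^{1/2}$. The subscript $0$ marks values at $q=q_0$.

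With $L=\ell+i\vp$ and $\mathbf R=\br+\mathbf e_xF\vp^2/2q$, the transverse integral is
\begin{equation}
\int d^2p_\perp e^{-L\bp^2/2q+i\bp\cdot\mathbf R}=\frac{2\pi q}{L}\,e^{-q\mathbf R^2/2L}.
\end{equation}
In the prefactor, $\bp$ is replaced by $iq\mathbf R/L$. Hence, without approximation,
\begin{align}
\psi={}&\frac{\mathcal N e^{\delta^{-2}-xF\vp^2/2L}}{2\sqrt\pi\,L}
\int_0^\infty\frac{dq}{\sqrt q}\,e^{-Uq-V/q-i\theta\vp}\nonumber\\
&\times\Bigl[1+\frac{i\bal\cdot\br}{L}+\frac{\beta M-G\alpha_x}{q}\Bigr]\omega_\sigma,
\label{exact}
\end{align}
where
\begin{align}
U&=\frac1{2\delta^2q_0}+i\eta+\frac{\br^2}{2L},\qquad
G=F\vp-\frac{iF\vp^2}{2L},\nonumber\\
V&=\frac{q_0}{2\delta^2}+\frac{im^2\vp}{2}+\frac{iF^2\vp^3}{6}+\frac{F^2\vp^4}{8L}.
\end{align}
The rapidly growing Volkov phase is contained entirely in $V/q$ and needs no expansion. Only the radiative functions $\theta$ and $M$ prevent an elementary evaluation.

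We approximate these two functions near the momentum that dominates on the given null plane, in the spirit of Laplace's method. The surviving distribution in $q$ is proportional to $q^{-2}e^{-\Xi}$, with
\begin{equation}
\Xi(q)=\varrho^2/\delta^2+w(q)\vp .
\end{equation}
By Eq.~\eqref{convex}, $\Xi$ is strictly convex. Its unique minimum $q_*(\vp)\ge q_0$ is determined by
\begin{equation}
\frac{q_*}{q_0}-\frac{q_0}{q_*}=-\delta^2\vp\,q_*w'_* ,
\label{qstar}
\end{equation}
where an asterisk marks values at $q_*$. The curvature at the minimum is measured by
\begin{equation}
\kappa=\frac{q_*^2\Xi''_*}{2}=\frac{q_0}{\delta^2q_*}+\frac{\vp\,q_*^2w''_*}{2}.
\label{kappa}
\end{equation}

We replace $M$ by $M_*$ and $\theta$ by $\tilde\theta=B_{-1}/q+B_0+B_1q$, which agrees with $\theta$ to second order at $q_*$:
\begin{gather}
B_{-1}=\tfrac12q_*^3\theta''_*,\qquad B_1=\theta'_*+\tfrac12q_*\theta''_*,\nonumber\\
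B_0=\theta_*-q_*\theta_*'-q_*^2\theta''_* .
\end{gather}
This merely shifts $U$ and $V$ to
\begin{equation}
\tilde U=U+iB_1\vp,\qquad \tilde V=V+iB_{-1}\vp .
\end{equation}
Equations~\eqref{qstar} and \eqref{kappa} give $\Re\tilde U\ge\kappa/2q_*$ and $\Re\tilde V\ge\kappa q_*/2$, so the integral converges for every $\vp\ge0$. Using
\begin{equation}
\int_0^\infty\frac{dq}{\sqrt q}\,e^{-Uq-V/q}=\sqrt{\frac\pi U}\,e^{-2\sqrt U\sqrt V}
\end{equation}
and its derivative with respect to $V$, we obtain
\begin{align}
\tilde\psi={}&\frac{\mathcal N}{2L\sqrt{\tilde U}}
\Bigl[1+\frac{i\bal\cdot\br}{L}+(\beta M_*-G\alpha_x)\frac{\sqrt{\tilde U}}{\sqrt{\tilde V}}\Bigr]\omega_\sigma\nonumber\\
&\times\exp\Bigl(\frac1{\delta^2}-\frac{xF\vp^2}{2L}-iB_0\vp-2\sqrt{\tilde U}\sqrt{\tilde V}\Bigr),
\label{closed}
\end{align}
with principal square roots. For $\alpha=0$ this is an exact solution of the Dirac equation.

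To state its accuracy for $\alpha\neq0$, define
\begin{equation}
\|\psi\|_\vp^2=\int d\eta\,d^2r_\perp\,\psi^\dagger\psi,\qquad
\mu=\alpha(1+\chi_0)^{1/3}\frac{m}{q_0}.
\end{equation}
Fix any $\chi_{\min}>0$, and let $\chi_0\ge\chi_{\min}$, $q_0\ge m$, $\delta\le1$ and $\mu\le1$. Then, \emph{for all $\vp\ge0$},
\begin{equation}
\frac{\|\psi-\tilde\psi\|_\vp}{\|\psi\|_\vp}\le
C\delta\,\bigl[\min(1,\delta^2w_0\vp)+\mu\bigr].
\label{main}
\end{equation}
The constant depends only on $\chi_{\min}$. In particular, it is independent of the time, the field strength and the transverse width. The proof is given in Appendix~\ref{appB}. Its idea is that the neglected term grows with $\vp$, while the damping also narrows the relative width of the surviving distribution, and the narrowing compensates the growth.

The same bound holds for $\Lambda\psi$, which determines $P$. Integrating $|\Lambda\tilde\psi|^2$ in momentum space gives $(q_0/q_*)e^{-\Xi_*}$ times the ratio of the values of $e^{2\kappa}K_1(2\kappa)$ at $\vp$ and at $0$. Since $\kappa\ge c/\delta^2$ by Eq.~\eqref{kb}, we have, uniformly in $\vp\ge0$,
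\begin{equation}
P(\vp)=\frac{q_0}{q_*}\,\frac{e^{-\Xi_*}}{\delta\sqrt\kappa}\,[1+O(\delta)].
\label{Plong}
\end{equation}

These results carry over to a linearly polarized pulse $F(\vp)$ in the locally constant field approximation. Its modes~\cite{Meuren} have the form~\eqref{mode} with the local value of $M$. With $\mathcal A=\int_0^\vp F\,d\vp'$, one substitutes
\begin{align}
F\vp&\to\mathcal A,&\tfrac12F\vp^2&\to\int_0^\vp\!\mathcal A\,d\vp',\nonumber\\
\theta\vp&\to\int_0^\vp\!\theta\,d\vp',&\tfrac13F^2\vp^3&\to\int_0^\vp\!\mathcal A^2d\vp' .
\end{align}
The properties of $\theta$ used in Appendix~\ref{appB} are uniform in $\chi$ and $\sigma$, so they survive the integration over $\vp'$. The one exception is $q_*^2w_*''\ge cw_*$. Its integrated version holds if a fixed fraction of $\int w(q_*)\,d\vp'$ is accumulated where $|\chi_*|\ge\chi_{\min}$. Under this condition Eq.~\eqref{main} remains valid, with $C$ depending also on that fraction and $\mu$ evaluated in the peak field.

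\section{Damping at a fixed laboratory time}
\label{sec4}

Reference~\cite{KNMF} describes the packet at fixed $t$. A surface $t=\mathrm{const}$ intersects all null planes, including those with $\vp\to-\infty$, where $e^{-w\vp}$ grows without bound. To define the problem we let the field occupy the region $\vp>0$. For $\vp<0$ we set $F=\theta=0$ and $M=m$, and we write $\bar\vp=\max(\vp,0)$. Nothing in Sec.~\ref{sec3} is affected. We wish to find
\begin{equation}
N(t)=\|\psi\|_t^2\equiv\int d^3r\,\psi^\dagger\psi .
\end{equation}

The profile $g$ is now arbitrary, apart from being narrow. We require
\begin{equation}
\|e^{|\varrho|/\delta}g\|\le Q
\label{narrow}
\end{equation}
for some $\delta\le1$ and a fixed $Q$. The angular spread $\delta_\perp=\|(p_\perp/q_0)^4g\|^{1/4}$ and the length $\Delta\eta=\|\partial_qg\|$ enter through
\begin{equation}
\epsilon=\delta+\delta_\perp+w_0\Delta\eta+\mu ,
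\end{equation}
which we assume to be at most $1$. For the packet~\eqref{g}, $Q$ is an absolute constant, $\delta_\perp\sim\Delta_\perp/q_0$ and $\Delta\eta\sim1/(q_0\delta)$. The constants in this section depend only on $Q$, and $\chi_0$ is arbitrary.

A classical electron with $q=q_0$ and $\bp=0$, starting at the origin, crosses the plane $\vp$ at the time
\begin{equation}
T_0(\vp)=\frac{\mathcal E_0}{q_0}\vp+\frac{F^2\vp^3}{6q_0^2},\qquad
\mathcal E_0=\frac{q_0^2+m^2}{2q_0}.
\end{equation}
The cubic equation $T_0(\vp_c)=t$ has the solution
\begin{equation}
\vp_c(t)=\vp_1\sinh\Bigl(\frac13\,\mathrm{arsinh}\frac{t}{t_1}\Bigr),
\label{phic}
\end{equation}
where $\vp_1=\sqrt{8q_0\mathcal E_0}/F$ and $t_1=\mathcal E_0\vp_1/3q_0$. The proper time of this electron is $m\vp_c/q_0$.

Let $\Psi[g]$ be the packet~\eqref{packet} with $\theta=0$ and $M=m$, which solves the Dirac equation. In Appendix~\ref{appC} we prove that, \emph{for all $t\ge0$},
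\begin{align}
\bigl\|\psi-e^{-i\theta_0\bar\vp}\,\Psi[g]\bigr\|_t&\le C(\delta+\mu),
\label{factor}\\
\bigl|N(t)-e^{-w_0\vp_c(t)}\bigr|&\le C\epsilon .
\label{Nt}
\end{align}

These bounds are absolute. A relative bound holds for the main body of the packet, defined as the slab $|\bar\vp-\vp_c|\le1/w_0$. As long as $\epsilon(1+w_0\vp_c)\le c$, the probability contained in this slab is
\begin{equation}
N_{\rm slab}(t)=e^{-w_0\vp_c}\bigl[1+O\bigl(\epsilon(1+w_0\vp_c)\bigr)\bigr].
\label{slab}
\end{equation}
It follows the decay down to probabilities of order $e^{-c/\epsilon}$.

\section{Dirac spin on a null plane}
\label{sec5}

On a null plane, bilinears in $\psi$ are diagonal in $q$ and $\bp$, so they can be computed mode by mode. We use
\begin{equation}
\Sigma_y\alpha_x=-i\alpha_z,\quad \Sigma_y\alpha_y=\gamma^5,\quad
\alpha_x\omega_\sigma=i\Sigma_y\omega_\sigma ,
\end{equation}
and the fact that $\Sigma_y$ anticommutes with $\alpha_z$. Operators that anticommute with $\beta\Sigma_y$, such as $\gamma^5$ and $\beta\Sigma_x$, have zero expectation value in $\omega_\sigma$. For the mode~\eqref{mode} this gives
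\begin{align}
\psi^\dagger\,\bm\Sigma\cdot\mathbf e_S\,\psi&=e^{-w\vp}\,\sigma\,\Re M/q,\\
\psi^\dagger\psi&=e^{-w\vp}\,\mathcal E/q,
\end{align}
where
\begin{equation}
\mathcal E=\frac{q^2+(\pi_x-\sigma\,\Im M)^2+\pi_y^2+(\Re M)^2}{2q}.
\end{equation}
For any profile $g$ and any $\vp\ge0$, the spin per surviving electron is therefore exactly
\begin{equation}
\frac{\int d\eta\,d^2r_\perp\,\psi^\dagger\,\bm\Sigma\cdot\mathbf e_S\,\psi}{2\|\psi\|_\vp^2}
=\frac\sigma2\,\frac{\langle\Re M/q\rangle}{\langle\mathcal E/q\rangle}.
\label{spin}
\end{equation}

For a narrow packet at early times this becomes
\begin{equation}
\frac{\sigma m}{2\mathcal E_0}\bigl[1+\Re(s+v_1+\sigma\chi a)\bigr]
\end{equation}
to first order in $\alpha$. The term $\sigma\chi a\propto\alpha\chi^{1/3}$ is the leading correction identified in Ref.~\cite{KNMF}. The larger contribution $\chi^2v_2\propto\alpha\chi^{2/3}$ to the mass enters only through $b$ and is absent from the spinor. At later times the energy grows as $F^2\vp^2/2q$, and the spin decreases in inverse proportion to it.

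\section{Discussion}
\label{sec6}

For an ultrarelativistic electron, $q_0\simeq2\mathcal E_0$ and $t_1\simeq2\mathcal E_0/3F$. In terms of the initial emission rate $W_r=2w_0$, Eq.~\eqref{phic} gives
\begin{equation}
w_0\vp_c\simeq
\begin{cases}
W_rt\,\bigl(1-F^2t^2/3\mathcal E_0^2\bigr),& t\ll t_1,\\[2pt]
W_r\,\bigl(3\mathcal E_0^2t/F^2\bigr)^{1/3},& t\gg t_1 .
\end{cases}
\end{equation}
The first line is the result of Ref.~\cite{KNMF}, where the cubic correction was recognized as the beginning of the proper time. Equation~\eqref{Nt} establishes the proper-time law for all $t$, including the stretched exponential in the second line.

The crossover can take place while the packet is still well populated. For $\chi_0\ll1$ one has $w_0=5\alpha F/(2\sqrt3\,m)$. Hence $w_0\vp_1\simeq10\alpha\mathcal E_0/(\sqrt3\,m)$, which is about $0.8$ at $10$~MeV.

The proper-time law in turn loses its relative accuracy once the drift~\eqref{drift} matters. Equation~\eqref{Plong} describes this second crossover completely. For $\chi_0\gg1$, where $w\simeq w_0(q_0/q)^{1/3}$, its limits are
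\begin{equation}
\Xi_*\simeq
\begin{cases}
w_0\vp-(\delta w_0\vp)^2/36,&\delta^2w_0\vp\ll1,\\[2pt]
4\delta^{-2}(\delta^2w_0\vp/3)^{3/4},&\delta^2w_0\vp\gg1 .
\end{cases}
\end{equation}
In the second regime $q_*\simeq q_0(\delta^2w_0\vp/3)^{3/4}$. The power $3/4$ reflects the exponential tail of the profile~\eqref{g}, whereas the direction of the drift is the same for all profiles. The restriction~\eqref{tm} corresponds to $\delta w_0\vp\ll\alpha\chi_0^{-1/3}$, so both crossovers lie outside it.

Our error bounds compare formulas with the exact solution of Eq.~\eqref{D}. They do not control the approximations built into that equation. These are the neglect of off-shell memory, of transients at the field front, and of higher loops. The last requires $\alpha\chi_*^{2/3}\ll1$, which the drift eventually violates. The $O(\alpha)$ term in Eq.~\eqref{spin} is a property of the Dyson-Schwinger wavefunction, and we do not claim that it is gauge independent. The constants in the bounds have not been evaluated numerically. Finally, relative accuracy is proved for all times on null planes, but only in the window of Eq.~\eqref{slab} at fixed $t$.

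In summary, the no-emission wave packet is given at all times by the single integral~\eqref{exact} and, with uniformly small relative error, by the elementary expression~\eqref{closed}. The short-time restriction of the earlier solution is thereby removed. A spacetime description of the components that contain real photons remains open.

\appendix

\section{Bounds on the one-loop functions}
\label{appA}

The imaginary part of Eq.~\eqref{theta} gives
\begin{equation}
w=\frac{\alpha F}{\sqrt3\,\pi m}\int_0^\infty\!d\zeta\,
\bigl[h_1K_{2/3}+\sigma h_2K_{1/3}\bigr],
\end{equation}
where the Macdonald functions have argument $2\zeta/3$. The momentum enters only through $u=\chi\zeta$. Thus $q^j\partial_q^j$ replaces $h_i$ by $u^jh_i^{(j)}(u)$. The first two derivatives are
\begin{align}
h_1'&=-\frac{8+4u+5u^2}{3(1+u)^4},& h_2'&=\frac{1-2u}{(1+u)^4},\nonumber\\
h_1''&=\frac{28+2u+10u^2}{3(1+u)^5},& h_2''&=\frac{6(u-1)}{(1+u)^5}.
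\end{align}
Comparison of the numerators shows that $|h_2^{(j)}|\le\frac9{14}(-1)^jh_1^{(j)}$ for $j=0,1,2$. Since $K_{1/3}<K_{2/3}$, the integrand of $(-1)^jq^jw^{(j)}$ is at least $\frac5{14}u^j|h_1^{(j)}|K_{2/3}$. Keep only the interval $\frac12<(1+\chi)\zeta<1$, on which $K_{2/3}\ge c\zeta^{-2/3}$. This yields
\begin{equation}
(-1)^jq^jw^{(j)}\ge\frac{c\,\alpha F}{m(1+\chi)^{1/3}}\Bigl(\frac{\chi}{1+\chi}\Bigr)^j .
\label{lower}
\end{equation}

For the upper bounds we use $|f|\le C/(1+\lambda)$ and $|f'|\le C/(1+\lambda)^2$. For $j\le3$ we also have $|u^jh_1^{(j)}|\le C/(1+u)$ and $|u^jh_2^{(j)}|\le Cu/(1+u)^3$. Therefore $|q^j\theta^{(j)}|$ is at most $C\alpha F/m$ times
\begin{equation}
\int_0^\infty\!d\zeta\Bigl[\frac{\zeta^{-2/3}(1+\zeta)^{-4/3}}{1+u}
+\frac{u\,\zeta^{-1/3}(1+\zeta)^{-2/3}}{(1+u)^3}\Bigr].
\end{equation}
The first integral is bounded both by $C$ and by $C\chi^{-1/3}$. The second is bounded both by $\int du\,(1+u)^{-3}$ and by $C\chi^{-2/3}$. Their sum is thus at most $C(1+\chi)^{-1/3}$. Together with Eq.~\eqref{lower}, this proves Eqs.~\eqref{convex}--\eqref{deriv}.

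Inserting the one-loop scalars~\cite{Ritus72,KNMF} into Eq.~\eqref{Mb} gives, to first order in $\alpha$,
\begin{equation}
\frac Mm=1+\frac{\alpha}{2\pi}\int_0^\infty\!du\,
\frac{(1+2u)f_1+\sigma(2+u)f/\sqrt\lambda}{(1+u)^3}.
\label{M1}
\end{equation}
Here $\lambda=(u/\chi)^{2/3}$ and $f_1(\lambda)=\int_\lambda^\infty[f(\lambda')-1/\lambda']\,d\lambda'$. The operator $q\partial_q$ acts as $-\frac23\lambda\partial_\lambda$. The functions $f_1$ and $f/\sqrt\lambda$, and their images under $\lambda\partial_\lambda$, are bounded by $C(1+\lambda^{-1/2})$. Since $\lambda^{-1/2}=(\chi/u)^{1/3}$, Eq.~\eqref{Mbound} follows.

\section{Uniform accuracy of the closed form}
\label{appB}

Put $k=q/q_*$ and $X=k+1/k$. By Eq.~\eqref{size}, $w(q)\le Cw_*X^{1/3}$.

\emph{Curvature.} Since $\chi_*\ge\chi_{\min}$, Eqs.~\eqref{convex} and \eqref{kappa} give $\kappa\ge cw_*\vp$. Equations~\eqref{qstar} and \eqref{deriv} then give
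\begin{equation}
\frac{q_*}{q_0\delta^2}\le\frac{q_0}{q_*\delta^2}+Cw_*\vp\le C\kappa .
\end{equation}
Because $q_*\ge q_0$ and $\delta\le1$, it follows that
\begin{equation}
\kappa\ge cw_*\vp,\qquad \kappa\ge\frac c{\delta^2},\qquad
\frac{q_0}{\delta^2q_*}\ge\frac c\kappa .
\label{kb}
\end{equation}

\emph{Remainders.} For $|k-1|\le\frac12$ we apply Taylor's theorem and Eq.~\eqref{deriv}. For other $k$ we use $|\theta|+|\tilde\theta|\le Cw_*X$. In both cases
\begin{equation}
|\theta-\tilde\theta|\le Cw_*X|k-1|^3 .
\label{rem}
\end{equation}
Equation~\eqref{Mbound}, with $q_*\ge q_0\ge m$ and $\mu\le1$, gives
\begin{equation}
\frac{|M|+|M_*|}{q}\le CX,\qquad\frac{|M-M_*|}{q}\le C\mu X^2|k-1| .
\label{remM}
\end{equation}

\emph{Localization.} Let $\tilde\Xi$ be $\Xi$ with $w$ replaced by $-2\,\Im\tilde\theta$. It is a linear combination of $q$, $1$ and $1/q$ that agrees with $\Xi$ to second order at $q_*$. Hence
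\begin{equation}
\tilde\Xi-\Xi_*=\kappa(k-1)^2/k .
\end{equation}
By Eqs.~\eqref{kb} and \eqref{rem}, $|\Xi-\tilde\Xi|\le C\kappa X|k-1|^3$. There is thus a constant $k_0\in(0,\frac12)$ such that, for $|k-1|\le k_0$,
\begin{equation}
c\kappa(k-1)^2\le\Xi-\Xi_*\le C\kappa(k-1)^2 .
\label{core}
\end{equation}
For $|k-1|\ge k_0$, convexity of $\Xi$ implies $\Xi-\Xi_*\ge c\kappa|k-1|$. Moreover, $w$ lies above its tangent at $q_*$, so that $\Xi-\Xi_*\ge(q_0/\delta^2q_*)(k-1)^2/k$. Averaging these two bounds and using Eq.~\eqref{kb}, we find for $|k-1|\ge k_0$
\begin{equation}
\Xi-\Xi_*\ge c\kappa|k-1|+\frac{c\,(k-1)^2}{\kappa k}.
\label{tail}
\end{equation}
The function $\tilde\Xi$ obeys Eqs.~\eqref{core} and \eqref{tail} as well.

\emph{Norms.} We evaluate both norms by Plancherel's theorem, so that the Volkov phase drops out. The Gaussian average of $1+\bpi^2/q^2$ over $\bp$ is
\begin{equation}
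\Omega(q)=1+\frac{1}{\ell q}+\frac{F^2\vp^2}{q^2},
\end{equation}
and $X^{-2}\le\Omega/\Omega_*\le X^2$. For $|k-1|\le k_0$ the ratio $|M|/q$ is bounded, so the squared norm of the spinor in Eq.~\eqref{mode} is at least $c(1+\bpi^2/q^2)$.

Omit the common factor $\mathcal N^2\Omega_*e^{-\Xi_*}/\ell q_*$. Then Eq.~\eqref{core} gives
\begin{equation}
\|\psi\|_\vp^2\ge c\,\kappa^{-1/2}.
\label{den}
\end{equation}
For the difference we use $|e^{z_1}-e^{z_2}|\le|z_1-z_2|\max_i|e^{z_i}|$ and Eqs.~\eqref{rem} and \eqref{remM}. With a fixed integer $J$,
\begin{align}
\|\psi-\tilde\psi\|^2_\vp\le{}& C\int_0^\infty\! dk\,X^Je^{\Xi_*-\min(\Xi,\tilde\Xi)}\nonumber\\
&\times\bigl[(w_*\vp)^2(k-1)^6+\mu^2(k-1)^2\bigr].
\end{align}
By Eq.~\eqref{core}, the region $|k-1|\le k_0$ contributes at most
\begin{equation}
C\kappa^{-1/2}\bigl[(w_*\vp)^2\kappa^{-3}+\mu^2\kappa^{-1}\bigr].
\label{num}
\end{equation}
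By Eq.~\eqref{tail}, the remaining region contributes at most $C[(w_*\vp)^2+\mu^2]e^{-c\kappa}$ times a fixed power of $\kappa$. This is also bounded by Eq.~\eqref{num}, since $\kappa\ge c$. Dividing by Eq.~\eqref{den}, we obtain
\begin{equation}
\frac{\|\psi-\tilde\psi\|_\vp}{\|\psi\|_\vp}\le
C\Bigl(\frac{w_*\vp}{\kappa^{3/2}}+\frac{\mu}{\kappa^{1/2}}\Bigr).
\end{equation}
Equation~\eqref{kb} and $w_*\le w_0$ now give Eq.~\eqref{main}. For $\Lambda\psi$ the same argument applies with $\Omega=1$ and without the terms containing $M$.

\section{From null planes to equal times}
\label{appC}

\emph{Current conservation.} We have $\partial_qS=T-t$, where
\begin{equation}
T(\vp;q,\bp)=\frac\vp2+\frac1{2q^2}\int_0^\vp(\bpi^2+m^2)\,d\vp'
\end{equation}
increases with $\vp$ at a rate of at least $\frac12$. Consider the two wedges between a surface $t=\mathrm{const}$ and a null plane $\vp=\vp'$. Let $h(q,\bp)$ be smooth, with compact support in $q>0$. Outside a bounded part of the wedges the phase $S$ has no stationary point, and integration by parts shows that $\Psi[h]$ decays rapidly.

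Gauss's theorem for the Dirac current then equates the probability in the region $\vp<\vp'$ at time $t$ to the flux through the plane $\vp'$ after time $t$. Likewise, the probability in $\vp>\vp'$ equals the flux before time $t$. Adding the two gives
\begin{equation}
\|\Psi[h]\|_t=\|h\| .
\label{iso}
\end{equation}
These identities extend to all square-integrable $h$ by continuity.

Now let the profile $h_{\vp'}$ depend on a parameter, which is set equal to $\bar\vp$ at each spacetime point. For $\vp<\Phi$,
\begin{equation}
\Psi[h_{\bar\vp}]=\Psi[h_0]+\int_0^\Phi\! d\vp'\,\Theta(\vp-\vp')\,\Psi[\partial_{\vp'}h_{\vp'}],
\end{equation}
where $\Theta$ is the step function. Equation~\eqref{iso} and Minkowski's inequality give
\begin{equation}
\bigl\|\Theta(\Phi-\vp)\Psi[h_{\bar\vp}]\bigr\|_t\le\|h_0\|+\int_0^\Phi\!\|\partial_{\vp'}h_{\vp'}\|\,d\vp' .
\label{transfer}
\end{equation}
The right-hand side is independent of $t$.

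\emph{Factorization.} According to Eq.~\eqref{mode},
\begin{equation}
\psi=\Psi[e^{-i\theta\bar\vp}g]+\Theta(\vp)\,\beta\Lambda\,
\Psi\Bigl[\frac{M-m}{q}e^{-i\theta\bar\vp}g\Bigr].
\label{split}
\end{equation}
Let $\Pi$ stand for $C(1+|\varrho|)^J$, with a fixed $J$ that may change between occurrences. We have $q/q_0+q_0/q=2+\varrho^2$ and $|\ln(q/q_0)|\le|\varrho|$. Equations~\eqref{size}--\eqref{Mbound} therefore imply
\begin{gather}
w\ge w_0/\Pi,\qquad|\theta|\le w_0\Pi,\nonumber\\
|\theta-\theta_0|\le w_0|\varrho|\Pi,\qquad |M-m|/q\le\mu\Pi .
\end{gather}
Equation~\eqref{narrow} gives $\|\Pi g\|\le C$ and $\|\varrho\Pi g\|\le C\delta$.

For $h_{\vp'}=(e^{-i\theta\vp'}-e^{-i\theta_0\vp'})g$ we have $h_0=0$ and
\begin{align}
|\partial_{\vp'}h_{\vp'}|&\le|\theta-\theta_0|(1+|\theta_0|\vp')\,e^{-\min(w,w_0)\vp'/2}|g|\nonumber\\
&\le\frac{w_0|\varrho|\,\Pi\,|g|}{(1+w_0\vp')^2}.
\end{align}
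Equation~\eqref{transfer} with $\Phi=\infty$ bounds the corresponding difference by $C\delta$. In the same way, the last term of Eq.~\eqref{split} has norm at most $C\mu$. This proves Eq.~\eqref{factor}.

To obtain a relative bound, take instead $h_{\vp'}=(e^{-i(\theta-\theta_0)\vp'}-1)g$. Equations~\eqref{convex} and \eqref{deriv} give $w_0-w\le Cw_0|\varrho|$. For $\vp'\le\Phi\le c/(\delta w_0)$, the modulus of the exponential is therefore at most $e^{|\varrho|/2\delta}$. Equation~\eqref{narrow} then yields $\|\partial_{\vp'}h_{\vp'}\|\le C\delta w_0$. The last term of Eq.~\eqref{split}, multiplied by $e^{i\theta_0\bar\vp}$, again contributes at most $C\mu$. Hence
\begin{equation}
\bigl\|\Theta(\Phi-\vp)\bigl(e^{i\theta_0\bar\vp}\psi-\Psi[g]\bigr)\bigr\|_t\le C(\delta w_0\Phi+\mu).
\label{weighted}
\end{equation}

\emph{Crossing times.} The flux of $\Psi[g]$ through a plane $\vp'\ge0$ defines a probability distribution of crossing times $t=\eta+\vp'/2$. In momentum space this time is the operator $-i\partial_q+T(\vp';q,\bp)$ acting on $g$. From $T_0\ge\vp'/2$ and $T_0\ge F\vp'^2/\sqrt3q_0$ we get
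\begin{equation}
|T-T_0|\le T_0\Bigl(\Bigl|\frac{q_0^2}{q^2}-1\Bigr|+\frac{\bp^2+q_0|p_x|}{q^2}\Bigr).
\end{equation}
By the Cauchy-Schwarz inequality, the root-mean-square deviation of the crossing time from $T_0$ is at most $C(\delta+\delta_\perp)T_0+\Delta\eta$. Since $T_0$ is convex and $T_0(0)=0$,
\begin{equation}
|t-T_0(\vp')|\ge|\vp_c-\vp'|\,T_0(\vp')/\vp' .
\end{equation}

Let $Y=w_0\bar\vp$ be distributed with the density $|\Psi[g]|^2$ at time $t$, and put $Y_c=w_0\vp_c$. Combining the flux identities above with Chebyshev's inequality, we find for $Y'>0$
\begin{equation}
\bigl|\mathrm{Prob}(Y<Y')-\Theta(Y'-Y_c)\bigr|\le\frac{C\epsilon^2(1+Y')^2}{(Y'-Y_c)^2}.
\label{cheb}
\end{equation}
The left-hand side is also at most $1$.

The mean of $e^{-Y}$ equals $\int_0^\infty e^{-Y'}\mathrm{Prob}(Y<Y')\,dY'$. Its difference from $e^{-Y_c}$ is therefore at most
\begin{equation}
C\int_0^\infty\! dY'(1+Y')^2e^{-Y'}\min\Bigl[1,\frac{\epsilon^2}{(Y'-Y_c)^2}\Bigr]\le C\epsilon .
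\end{equation}
Together with Eq.~\eqref{factor}, this proves Eq.~\eqref{Nt}.

Finally, integrating Eq.~\eqref{cheb} over $|Y'-Y_c|\le1$ bounds the mean of $\min(1,|Y-Y_c|)$ by $C\epsilon(1+Y_c)$. The mean of $e^{Y_c-Y}\Theta(1-|Y-Y_c|)$ is thus $1+O(\epsilon(1+Y_c))$. On the slab we have $e^{Y_c-Y}\le e$, so Eq.~\eqref{weighted} with $\Phi=\vp_c+1/w_0$ gives Eq.~\eqref{slab}.

\end{document}
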